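\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ve}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\CAT}{CAT}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\tr}{\overline{tr}}

\title{Volume bounds for the length of\\ self-contracted curves in $\CAT(0)$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

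\begin{document}
\maketitle

\begin{abstract}
We bound the length of a self-contracted curve by the volume of a tube around it.
The estimate holds in every proper, geodesically complete $\CAT(0)$-space of pure dimension $n$, in particular in Hadamard manifolds, and its constant is $O(2.18^n)$.
Examples show that the constant is at least $2^{n-1}$ and that the linear dependence on the volume is necessary.
For continuous curves and $n\le 3$ we obtain the optimal constant.
The main ingredient is an improved lower bound for the solid angles of self-dual cones.
Spaces of non-uniform dimension are treated by means of covering numbers.
\end{abstract}

\tableofcontents

\section{Introduction}

A map $\xi:[0,\ell)\to X$ into a metric space, not necessarily continuous, is a \emph{self-contracted curve} if
\[ d\big(\xi(t_2),\xi(t_3)\big)\le d\big(\xi(t_1),\xi(t_3)\big)\qquad\text{whenever } t_1\le t_2\le t_3. \]
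Its length $\sL(\xi)$ is the supremum of $\sum_i d(\xi(t_{i-1}),\xi(t_i))$ over finite increasing sequences of times.
The notion comes from \cite{DLS}.
It covers gradient curves of quasi-convex functions, both in Euclidean spaces and in $\CAT(0)$-spaces \cite{D3L,Oh}.

Bounded self-contracted curves have finite length in $\R^n$ \cite{MP,D3L,LMV1} and in Riemannian manifolds \cite{D3R}.
Ohta \cite[Theorem~3.3]{Oh} estimated the length in a Hadamard manifold by the volume of a neighborhood of the curve, with a constant of order $\e^{cn^2}$.
He extended the estimate to $\CAT(0)$-spaces under three uniform conditions, on total boundedness, area ratios and volume ratios \cite[Theorem~5.4]{Oh}.
Zolotov \cite{Zo} then proved rectifiability in all proper, geodesically complete $\CAT(0)$-spaces (see also \cite{LOZ}).
His method rests on Ramsey theory, and a quantitative estimate in this generality was proposed in the closing note of \cite{Oh}.

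In $\R^n$, the bound of Manselli--Pucci \cite{MP} is sharp for $n=2$ and grows roughly like $n^{n/2}$.
Exponential upper and lower bounds with unspecified bases were announced in \cite{ABCGL} as joint work with Angel and Nazarov.
We also recall informal reports by Bubeck of unpublished Euclidean bounds, of order $2^n$ from below and about $2.29^n$ from above.
We have not found a written account of them, and we claim no priority for the Euclidean lower bound.

The aim of this article is to find the right form of the estimate in $\CAT(0)$-spaces.
Let $X$ be proper, geodesically complete and of pure dimension $n$.
Denote by $\omega_n$ the volume of the unit ball of $\R^n$, by $\Xi$ the image of $\xi$, and by $B(\Xi,\sigma)$ its open $\sigma$-neighborhood.
We prove that a continuous self-contracted curve satisfies
\begin{equation}\label{eq:intro}
\sL(\xi)\le \frac{1}{2\theta_n}\cdot\frac{\cH^n(B(\Xi,\sigma))-\omega_n\sigma^n}{\omega_{n-1}\sigma^{n-1}}
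\qquad\text{for all }\sigma>0,
\end{equation}
and a similar bound holds for discontinuous curves (Theorem~\ref{th:main}).
Here $\theta_n$ is the infimum of the normalized solid angles of self-dual cones in $\R^n$, and we show (Theorem~\ref{th:cone}) that
\[ \theta_n\ge 2.18^{-n}\qquad\text{for all } n. \]
The link between such cones and steepest descent curves in $\R^n$ was studied in \cite{LMV2}.
The best previous bound known to us is $\liminf\theta_n^{1/n}\ge 1/2.316\ldots$, announced by Nazarov and proved by Hall--Prymak--Sujsuntinukul \cite{HPS}.

The constant $1/(2\theta_n)$ in \eqref{eq:intro} cannot be replaced by anything below $2^{n-1}$ (Theorem~\ref{th:ex}).
Hence \eqref{eq:intro} is optimal for $n\le3$.
For $n\ge4$ a gap between the bases $2$ and $2.18$ remains.
We also give a bound without the assumption of pure dimension (Theorem~\ref{th:cover}), and observe that the area ratio condition can be removed from \cite[Theorem~5.4]{Oh} (Remark~\ref{rm:Ohta}).

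\section{Self-dual cones in Euclidean spaces}\label{sc:cone}

A set $C\subset\R^n$ is a \emph{self-dual cone} if it coincides with
$C^*:=\{x \mid \la x,y\ra\ge0\text{ for all }y\in C\}$.
Such a set is a closed convex cone.
It has interior points, since $C\subset v^\perp$ would give $\pm v\in C$.
Its \emph{solid angle} $\theta(C)$ is its standard Gaussian measure, which equals the proportion of $\Sph^{n-1}$ lying in $C$.
We put $\theta_n:=\inf_C\theta(C)$.
The orthant shows that $\theta_n\le2^{-n}$.

Equality is clear for $n=1,2$.
For $n=3$, a self-dual cone meets $\Sph^2$ in a convex domain of constant width $\pi/2$.
By the Blaschke--Leichtweiss theorem (\cite{Le}, see also \cite{Be}), the octant has the least area among these domains.
Thus
\begin{equation}\label{eq:low}
\theta_n=2^{-n}\qquad\text{for } n\le3.
\end{equation}

\subsection{Elementary properties}

\begin{lemma}[Acute sets]\label{lm:acute}
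\begin{enumerate}[{\rm (i)}]
\item A subset of $\R^n$ with pairwise nonnegative inner products is contained in a self-dual cone.
\item For a self-dual cone $C$, there is a unit vector $a$ with $\la a,y\ra\ge|y|/\sqrt n$ for all $y\in C$.
\item For a self-dual cone $C$ and a unit vector $u\in C$, we have
\[ \int_{C\cap\Sph^{n-1}}\la a,u\ra\,da\ge2\theta(C)\,\omega_{n-1}. \]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Zorn's lemma the set lies in a maximal set $C$ with the same property.
Then $C\subset C^*$, and maximality gives $C^*\subset C$.

(ii) Let $w$ be the point of the convex hull of $C\cap\Sph^{n-1}$ closest to $0$.
Write it as a convex combination $\sum\lambda_iv_i$ of unit vectors in $C$.
Then $|w|^2\ge\sum\lambda_i^2>0$.
As $w$ lies in a supporting hyperplane, $n$ terms suffice by Carath\'eodory's theorem, so $|w|^2\ge1/n$.
Since $\la w,v\ra\ge|w|^2$ on the hull, we can take $a=w/|w|$.

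(iii) The slice $\{y\in u^\perp\mid y+tu\in C\}$ is empty for $t<0$ and increases with $t$.
Chebyshev's integral inequality for the half-Gaussian distribution of $t$ therefore gives
$\int_C\la x,u\ra\,d\gamma\ge\sqrt{2/\pi}\,\theta(C)$, where $\gamma$ is the Gaussian measure.
In polar coordinates, the left-hand side is $c_n\int_{C\cap\Sph^{n-1}}\la a,u\ra\,da$ with $c_n$ independent of the cone.
Testing on a half-space shows $c_n\omega_{n-1}=1/\sqrt{2\pi}$.
\end{proof}

For the rest of the section we fix a self-dual cone $C\subset\R^n$ and a standard Gaussian vector $G$.
Let $v^+$ be the nearest point of $C$ to $v$, and put $v^-:=(-v)^+$.
Moreau's decomposition says that $v=v^+-v^-$ and $\la v^+,v^-\ra=0$.
Hence the map
\[ R(v):=v^++v^-=2v^+-v \]
is even and satisfies $|R(v)|=|v|$.
We will prove two lower bounds for $\theta(C)$ in terms of
\[ \delta:=1-\frac1n|\E R(G)|^2\in[0,1]. \]
The first is effective for large $\delta$ and the second for small $\delta$.

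Both use the differential entropy $h$.
Suppose that a random vector $Y\in C$ has finite entropy and $\E|Y|^2=ns^2$.
Gibbs' inequality gives $h(Y)\le\log\int_C\e^{-|y|^2/(2s^2)}dy+n/2$, that is,
\begin{equation}\label{eq:Gibbs}
\theta(C)^{2/n}\ge\frac{\exp\big(2(h(Y)-h(G))/n\big)}{\E|Y|^2/n}.
\end{equation}

\subsection{Sums of independent projections}

The next argument iterates a step of Rogers--Shephard type, namely the inclusion $v^++C\subset C\cap(v+C)$, which is also used in \cite{HPS}.

\begin{proposition}[First estimate]\label{pr:first}
For every $q\in(0,1)$, we have
\[ \theta(C)^{2/n}\ge\frac{2q^2(1-q)^2(1+q)}{1-q\delta}. \]
\end{proposition}

\begin{proof}
Let $Y_0$ be uniform on the intersection of $C$ with the unit ball, and let $G_0,G_1,\dots$ be standard Gaussian, all independent.
Define $Y_{k+1}:=qY_k+G_k^+\in C$.
Each $Y_k$ has a bounded density and finite second moment, hence finite entropy.

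The map $(y,v)\mapsto(y+v^+,y+v^-)$ is a measure-preserving bijection of $\R^{2n}$, being the composition of $(y,v)\mapsto(y+v^-,v)$ and $(y,v)\mapsto(y+v,y)$.
Apply it to $(qY_k,G_k)$.
Both components of the image have the law of $Y_{k+1}$, so the subadditivity of entropy gives
\[ 2h(Y_{k+1})\ge h(Y_k)+n\log q+h(G). \]
It follows that $\liminf_k h(Y_k)\ge h(G)+n\log q$.

By symmetry $\E|G^+|^2=n/2$, while $|\E G^+|^2=n(1-\delta)/4$.
Adding the variance and the squared mean, we obtain
\[ \lim_{k\to\infty}\frac{\E|Y_k|^2}{n}=\frac{1+\delta}{4(1-q^2)}+\frac{1-\delta}{4(1-q)^2}
=\frac{1-q\delta}{2(1-q)^2(1+q)}. \]
The claim now follows from \eqref{eq:Gibbs}.
\end{proof}

\subsection{A reverse hypercontractive inequality}

Write $U_\rho F(x):=\E F(\rho x+\sqrt{1-\rho^2}\,G)$, so that $U_\rho U_{\rho'}=U_{\rho\rho'}$.
We denote by $\tr$ the trace of an $n\times n$ matrix divided by $n$.
For a function $F$ on $\R^n$ we abbreviate $\E F(G)$ to $\E F$.

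The following lemma is a matrix version of Borell's inequality \cite{Bo}.
Its proof follows the semigroup method of \cite{MOS,BDR}, with an additional minimization over congruences.
We use two classical facts about positive definite matrices $K,B$.
\begin{itemize}
\item The function $(K,Z)\mapsto\tr\big(Z\,D\!\log_K(Z)\big)$, for symmetric $Z$, is jointly convex \cite{Li}.
Here $D\!\log_K$ is the derivative of the logarithm at $K$.
\item For $0<p\le1$, we have $\tr(BKB)^p\ge\tr(B^pK^pB^p)$ \cite{Ar}.
\end{itemize}

\begin{lemma}[Reverse hypercontractivity]\label{lm:RH}
Let $F$ be a smooth map from $\R^n$ to the positive semi-definite $n\times n$ matrices, bounded together with each of its derivatives.
Then
\[ \E\tr\log U_{1/\sqrt2}F\ge2\tr\log\E F^{1/2}. \]
\end{lemma}

\begin{proof}
Replacing $F$ by $F+\ve I$ and letting $\ve\downarrow0$ at the end, we may assume $F\ge\ve I$.

\emph{Step 1.}
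For a map $K$ of the same kind, set
\[ \Ent(K):=\E\tr(K\log K)-\tr(\E K\log\E K),\qquad J(K):=\sum_k\E\tr(\partial_kK\,\partial_k\log K). \]
Let $K_t:=U_{\e^{-t}}K$.
Integration by parts gives $\frac{d}{dt}\Ent(K_t)=-J(K_t)$.
Since $\partial_kK_t=\e^{-t}U_{\e^{-t}}\partial_kK$, joint convexity and Jensen's inequality give $J(K_t)\le\e^{-2t}J(K)$.
Integrating in $t$, we find $\Ent(K)\le J(K)/2$.

Now let $K=H^p$ with $0<p<1$.
In an eigenbasis of $H(x)$ with eigenvalues $a_i$, the entries of $\partial_kf(H)$ are those of $\partial_kH$ multiplied by the average of $f'$ between $a_i$ and $a_j$.
The functions $s^{p-1}$ and $s^{-1}$ are both decreasing, so the product of their averages is at most the average of $s^{p-2}$.
Therefore
\begin{equation}\label{eq:SV}
\Ent(H^p)\le\frac{p^2}{2(1-p)}\,\mathcal E,\qquad
\mathcal E:=-\sum_k\E\tr\big(\partial_k(H^{p-1})\,\partial_kH\big).
\end{equation}

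\emph{Step 2.}
Let $t_0:=(\log2)/2$ and $p=p(t):=1-\e^{2t}/2$ for $t\in[0,t_0)$.
Then $p$ decreases from $1/2$ to $0$, and $p'=-2(1-p)$.
For a matrix $A$ with $\det A=1$, put
\[ H:=A(U_{\e^{-t}}F)A^{\mathsf T},\qquad\psi(t,A):=\frac1p\log\E\tr H^p,\qquad\psi(t):=\min_A\psi(t,A). \]
As $H\ge\ve AA^{\mathsf T}$, the minimum is attained in a compact set of matrices, locally uniformly in $t$.
Hence $\psi$ is locally Lipschitz, and for almost every $t$ we have $\psi'(t)=\partial_t\psi(t,A)$ at a minimizer $A$.

Varying $A$ to $\e^{sZ}A$, with $Z$ symmetric and traceless, shows that $\E\tr(ZH^p)=0$.
Thus $\E H^p=\lambda I$ for some $\lambda>0$.
Differentiating in $t$ and integrating by parts, we obtain
\[ \partial_t\psi(t,A)=\frac{p'}{p^2\lambda}\big\{\E\tr(H^p\log H^p)-\lambda\log\lambda\big\}+\frac{\mathcal E}{\lambda}. \]
The expression in braces is $\Ent(H^p)$, so $\psi'\ge0$ by \eqref{eq:SV}.
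Consequently
\[ \psi(0)\le\lim_{t\to t_0}\psi(t,I)=\E\tr\log U_{1/\sqrt2}F. \]

\emph{Step 3.}
Put $B:=(A^{\mathsf T}A)^{1/2}$, so that $\det B=1$.
By the inequality of \cite{Ar} and the arithmetic-geometric mean inequality,
\[ \E\tr(AFA^{\mathsf T})^{1/2}=\E\tr(BFB)^{1/2}\ge\tr\big(B^{1/2}\,\E F^{1/2}\,B^{1/2}\big)\ge(\det\E F^{1/2})^{1/n}. \]
This gives $\psi(0)\ge2\tr\log\E F^{1/2}$ and completes the proof.
\end{proof}

\subsection{Solid angle estimate}

For small $\delta$ we map Gaussian space into $C$ by a smoothed projection.
Jacobians of averaged projections onto cones are also used in the work \cite{OA} on the Mahler conjecture.
We need no result from there.

\begin{proposition}[Second estimate]\label{pr:second}
With $\kappa:=1-1/\sqrt2$, we have
\[ \theta(C)^{2/n}\ge\frac{0.35\,(1-0.7\kappa)^{8\delta}}{1.35-0.8775\,\delta}. \]
\end{proposition}

\begin{proof}
The map $v\mapsto v^+$ is $1$-Lipschitz and is the gradient of the convex function $|v^+|^2/2$.
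Hence $S:=DR$ exists almost everywhere, is symmetric, and satisfies $-I\le S\le I$.
Moreover, $S$ is odd, and $S=I$ in the interior of $C$.

Let $R=\sum_{k\text{ even}}R_k$ be the Hermite expansion, and put $b_k:=\E|R_k|^2/n$.
Then $b_0=1-\delta$ and $\sum_{k\ge2}b_k=\delta$.
The component of $S$ of degree $k-1$ is $DR_k$, and $\E\tr(DR_k)^2=kb_k$.
Recall that $U_\rho$ multiplies the component of degree $k$ by $\rho^k$.

Set $\rho^2=0.35$ and $r^2=0.7$, and consider
\[ T(x):=\rho x+U_\rho R(x)=2\,\E\big(\rho x+\sqrt{1-\rho^2}\,G\big)^+\in C. \]
Its derivative $\rho(I+U_\rho S)$ is positive definite everywhere.
Thus $T$ is a diffeomorphism onto its image, and
\begin{equation}\label{eq:T}
\frac{h(T(G))-h(G)}{n}=\log\rho+\E\tr\log(I+U_\rho S).
\end{equation}
By the orthogonality of the Hermite components,
\begin{equation}\label{eq:T2}
\frac{\E|T|^2}{n}=\rho^2+\sum_k\rho^{2k}b_k\le\rho^2+1-\delta+\rho^4\delta=1.35-0.8775\,\delta.
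\end{equation}

It remains to estimate the last term of \eqref{eq:T}.
Put $M:=U_rS$ and $W:=\E M^2$.
For a unit vector $v$, the field $Sv$ has mean zero, so $\E|Mv|^2\le r^2\E|Sv|^2\le r^2$.
Hence $0\le W\le r^2I$.
Since $2r^4<1$, the sequence $kr^{2(k-1)}$ decreases along even $k\ge2$, and therefore
\[ \tr W=\sum_{k\ge2}kr^{2(k-1)}b_k\le2r^2\delta. \]
For $|s|\le1$, we have $(\sqrt{1+s}+\sqrt{1-s})/2=1-\sum_{j\ge1}c_js^{2j}$ with $c_j>0$ and $\sum c_j=\kappa$.
As $M$ is odd, this yields $\E(I+M)^{1/2}\ge I-\kappa W$.
We apply Lemma~\ref{lm:RH} to $F=I+M$, and then use the concavity of $w\mapsto\log(1-\kappa w)$ on $[0,r^2]$:
\[ \E\tr\log(I+U_\rho S)\ge2\tr\log(I-\kappa W)\ge\frac{2\tr W}{r^2}\log(1-\kappa r^2)\ge4\delta\log(1-0.7\kappa). \]
Together with \eqref{eq:T}, \eqref{eq:T2} and \eqref{eq:Gibbs}, this proves the claim.
\end{proof}

\begin{theorem}[Solid angles of self-dual cones]\label{th:cone}
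We have $\theta_n\ge2.18^{-n}$ for all $n\ge1$.
\end{theorem}

\begin{proof}
If $\delta\ge0.18$, then Proposition~\ref{pr:first} with $q=0.55$ gives
\[ \theta(C)^{2/n}\ge\frac{0.18989}{0.901}>0.2107. \]
Suppose $\delta\le0.18$.
We have $0.7949<1-0.7\kappa<0.795$.
The logarithmic derivative in $\delta$ of the bound in Proposition~\ref{pr:second} is less than $-1.8+0.74$ on $[0,0.18]$.
The bound is thus smallest at $\delta=0.18$, and
\[ \theta(C)^{2/n}\ge\frac{0.35\cdot0.7949^{1.44}}{1.19205}>0.2109. \]
Both numbers exceed $2.18^{-2}=0.21042\ldots$.
\end{proof}

\section{Rectifiability in $\CAT(0)$-spaces}\label{sc:CAT}

Throughout this section, $(X,d)$ is a $\CAT(0)$-space with more than one point.
We assume that it is \emph{proper} (closed balls are compact) and \emph{geodesically complete} (every geodesic segment extends to a line).
See \cite{BH,BBI} for the basic theory.
For a self-contracted curve $\xi$ we write
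\[ \Xi(t):=\{\xi(s)\mid s\ge t\},\qquad\Xi:=\Xi(0),\qquad D:=\diam\Xi. \]

\subsection{Comparison maps}

We need the following facts from Lytchak--Nagano \cite[Theorems~1.2, 1.3]{LN}.
All sufficiently small balls around a point have the same finite dimension, called the \emph{local dimension}.
Let $X^k$ be the set of points of local dimension $k$.
Then the Hausdorff measure $\cH^k$ is locally finite on $X^k$, and the points whose tangent cones are isometric to $\R^k$ are dense in $X^k$.

We say that $X$ has \emph{pure dimension $n$} if $X=X^n$.
This is the case for Hadamard manifolds, locally finite Euclidean buildings and the books of \cite{Oh}.

\begin{lemma}[Comparison maps]\label{lm:f}
For every $x\in X^k$, there is a surjective $1$-Lipschitz map $f_x:X\to\R^k$ such that $|f_x(z)|=d(x,z)$ for all $z\in X$.
\end{lemma}

\begin{proof}
If the tangent cone at $x$ is $\R^k$, we take the logarithm map at $x$, which is $1$-Lipschitz by the comparison of angles.
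Its image is dense because geodesics extend, and closed because $X$ is proper.

In general, approximate $x$ by such points $x_i\in X^k$.
By the Arzel\`a--Ascoli theorem, a subsequence of $f_{x_i}$ converges locally uniformly to a $1$-Lipschitz map $f_x$ with $|f_x|=d(x,\cdot)$.
Given $w\in\R^k$, choose $z_i$ with $f_{x_i}(z_i)=w$.
The sequence $z_i$ is bounded, and $f_x$ sends each of its limit points to $w$.
\end{proof}

\begin{lemma}[Angle estimate]\label{lm:angle}
Let $\xi$ be self-contracted, $x=\xi(\tau)$, and $y(t):=f_x(\xi(t))$.
For $\tau\le s\le t$, we have
\[ \la y(s),y(t)\ra\ge\frac{|y(s)|^2}{2},\qquad|y(t)|\ge\frac{|y(s)|}{2}. \]
In particular, $f_x(\Xi(\tau))$ is contained in a self-dual cone.
\end{lemma}

\begin{proof}
We have $|y(t)-y(s)|\le d(\xi(s),\xi(t))\le d(x,\xi(t))=|y(t)|$.
Squaring gives the first inequality, which implies the second.
The last assertion follows from Lemma~\ref{lm:acute}(i).
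\end{proof}

\subsection{Spaces of pure dimension}

In place of the mean width used in \cite{D3L,Oh}, we follow the volume of the tube around the remaining part of the curve.

\begin{theorem}[Length and volume]\label{th:main}
Let $X$ be a proper, geodesically complete $\CAT(0)$-space of pure dimension $n$, and $\xi$ a bounded self-contracted curve in $X$.
For $\sigma>0$, put $V_\sigma:=\cH^n(B(\Xi,\sigma))-\omega_n\sigma^n$.
\begin{enumerate}[{\rm (i)}]
\item We have
\[ \sL(\xi)\le\frac{9}{\theta_n}\max\Big\{1,\frac D\sigma\Big\}\frac{V_\sigma}{\omega_n\sigma^{n-1}}. \]
\item If $\xi$ is continuous, then
\[ \sL(\xi)\le\frac1{2\theta_n}\cdot\frac{V_\sigma}{\omega_{n-1}\sigma^{n-1}}. \]
\end{enumerate}
Here $\theta_n^{-1}\le2.18^n$ for all $n$, and $\theta_n^{-1}=2^n$ for $n\le3$.
\end{theorem}

\begin{proof}
The values of $\theta_n$ come from Theorem~\ref{th:cone} and \eqref{eq:low}.
The function $v(t):=\cH^n(B(\Xi(t),\sigma))$ is finite and non-increasing.
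Since $1$-Lipschitz maps do not increase $\cH^n$, Lemma~\ref{lm:f} gives $v(t)\ge\omega_n\sigma^n$.
The total decrease of $v$ is therefore at most $V_\sigma$.

Let $\tau<T$ and $x=\xi(\tau)$, and consider
\[ E:=\{w\in\R^n\mid|w|<\sigma,\ |w-y|\ge\sigma\text{ for all }y\in f_x(\Xi(T))\}. \]
The preimage $f_x^{-1}(E)$ lies in $B(x,\sigma)\setminus B(\Xi(T),\sigma)$ and is mapped onto $E$.
Hence
\begin{equation}\label{eq:loss}
v(\tau)-v(T)\ge\cH^n(E).
\end{equation}
In what follows, $C$ is a self-dual cone containing $f_x(\Xi(\tau))$.

(i) Suppose $\lambda:=d(x,\xi(T))>0$, and put
\[ u:=\frac{f_x(\xi(T))}{\lambda},\qquad\bar\lambda:=\min\{\lambda,\sigma\},\qquad s:=\frac\sigma{2n},\qquad r:=\sigma-\frac{\bar\lambda}{4n}. \]
Lemma~\ref{lm:angle} gives $\la u,y\ra\ge\lambda/2$ for $y\in f_x(\Xi(T))$.
If $w=-(su+c)$ with $c\in C$ and $r\le|w|<\sigma$, then
\[ |w-y|^2\ge|w|^2+2s\la u,y\ra\ge r^2+s\lambda\ge\sigma^2, \]
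so $w\in E$.

For a unit vector $a\in C$, the function $t\mapsto|su+ta|$ on $[0,\infty)$ is increasing and $1$-Lipschitz, with initial value $s\le r$.
It thus takes values in $[r,\sigma)$ on an interval of length at least $\sigma-r$ contained in $[r-s,\infty)$.
Polar coordinates centered at $-su$ yield
\[ \cH^n(E)\ge\theta_nn\omega_n(r-s)^{n-1}(\sigma-r)
\ge\frac{\theta_n\omega_n\sigma^{n-1}}{4}\Big(1-\frac3{4n}\Big)^{n-1}\bar\lambda
\ge\frac{\theta_n\omega_n\sigma^{n-1}}9\,\bar\lambda, \]
where we used $(1-3/(4n))^{n-1}\ge\e^{-3/4}>4/9$.
Since $\lambda\le\max\{1,D/\sigma\}\bar\lambda$, summing \eqref{eq:loss} over a partition proves (i).

(ii) It suffices to treat the restriction of $\xi$ to a compact interval.
By (i) we can parametrize it by arc length on $[0,L]$, and we define $\Xi(t)$ and $v$ for this curve.
For almost every $\tau\in(0,L)$, the function $v$ is differentiable at $\tau$ and $d(\xi(\tau),\xi(\tau+s))/s\to1$ as $s\downarrow0$.
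Fix such a $\tau$, and put $y_s:=f_x(\xi(\tau+s))$.
Then $|y_s|/s\to1$ and $|y_s-y_{s'}|\le|s-s'|$.
Choose $\ve_j\downarrow0$ such that $y_{\ve_j}/\ve_j$ converges to a unit vector $u\in C$.

For a unit vector $a$ in the interior of $C$, put $m_j(a):=\inf_{s\ge\ve_j}\la a,y_s\ra\ge0$.
We claim that
\begin{equation}\label{eq:m}
\liminf_{j\to\infty}\frac{m_j(a)}{\ve_j}\ge\la a,u\ra.
\end{equation}
Take any $s_j\ge\ve_j$.
After passing to a subsequence, we have $s_j/\ve_j\to\mu\in[1,\infty]$.
If $\mu<\infty$, then every limit point $y$ of $y_{s_j}/\ve_j$ satisfies $|y|=\mu$ and $|y-u|\le\mu-1$.
This forces $y=\mu u$, and so $\la a,y\ra\ge\la a,u\ra$.
If $\mu=\infty$, then for each fixed $K>0$ Lemma~\ref{lm:angle} gives $|y_{s_j}|\ge|y_{K\ve_j}|/2$ for large $j$.
Thus $|y_{s_j}|/\ve_j\to\infty$.
Since $\la a,y\ra\ge c|y|$ on $C$ for some $c>0$, we obtain $\la a,y_{s_j}\ra/\ve_j\to\infty$.
This proves \eqref{eq:m}.

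For $t>0$ and $s\ge\ve_j$ we have $|-ta-y_s|\ge t+m_j(a)$.
Hence, with $T=\tau+\ve_j$, the set $E$ contains $-ta$ whenever $\max\{0,\sigma-m_j(a)\}<t<\sigma$.
From \eqref{eq:loss}, \eqref{eq:m}, Fatou's lemma and Lemma~\ref{lm:acute}(iii), we deduce
\[ -v'(\tau)\ge\sigma^{n-1}\int_{C\cap\Sph^{n-1}}\la a,u\ra\,da\ge2\theta_n\omega_{n-1}\sigma^{n-1}. \]
As $v$ is monotone, we have $\int_0^L(-v')\,d\tau\le V_\sigma$, and (ii) follows.
\end{proof}

\begin{corollary}[Euclidean spaces]\label{cr:Eucl}
Let $\xi$ be a bounded self-contracted curve in $\R^n$, and $\sW\le D$ the mean width of the convex hull of $\Xi$.
Then
\[ \sL(\xi)\le\frac{9n}2\cdot2.18^n\,\sW. \]
If $\xi$ is continuous and $n=3$, then $\sL(\xi)\le8\sW$.
\end{corollary}

\begin{proof}
Steiner's formula gives $V_\sigma\le(n\omega_n/2)\sW\sigma^{n-1}+O(\sigma^{n-2})$.
Let $\sigma\to\infty$ in Theorem~\ref{th:main}.
\end{proof}

\subsection{Spaces of non-uniform dimension}

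When the local dimension varies, covering numbers take the place of the volume.

\begin{theorem}[Length and covering numbers]\label{th:cover}
Let $X$ be a proper, geodesically complete $\CAT(0)$-space, and $\xi$ a self-contracted curve with $0<D<\infty$.
\begin{enumerate}[{\rm (i)}]
\item Suppose that the local dimension is at most $n$ on $\Xi$, and that $\bar B(\xi(0),2D)$ is covered by $M$ closed balls of radius $D/(2\sqrt n)$.
Then $\sL(\xi)\le12\sqrt n\,MD$.
\item Suppose that every closed ball of radius $2D$ centered in $\bar B(\xi(0),3D)$ is covered by $N$ closed balls of radius $D$.
Then
\[ \sL(\xi)\le12\,N^{4+(\log_2\log_2N)/2}\,D. \]
\end{enumerate}
\end{theorem}

\begin{proof}
(i) We may assume that the centers $z_1,\dots,z_M$ lie within $5D/2$ of $\xi(0)$.
Each function $t\mapsto d^2(z_i,\Xi(t))$ is non-decreasing.
Its total increase is at most $6D^2$, because $d(z_i,\Xi(t))\le d(z_i,\Xi)+D$.

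Let $\tau<T$ and $x=\xi(\tau)$.
By Lemmas~\ref{lm:angle} and \ref{lm:acute}(ii), there is a unit vector $a$ with $\la a,y\ra\ge|y|/\sqrt n$ on $f_x(\Xi(\tau))$.
Choose a preimage of $-Da$ under $f_x$, and a center $z_i$ within $D/(2\sqrt n)$ of it.
Then $-\la f_x(z_i),y\ra\ge D|y|/(2\sqrt n)$ for these $y$.
For $t\ge T$ and $y=f_x(\xi(t))$, Lemma~\ref{lm:angle} gives
\[ d^2\big(z_i,\xi(t)\big)\ge|f_x(z_i)-y|^2\ge d^2(z_i,x)+\frac{D|y|}{\sqrt n}\ge d^2(z_i,x)+\frac{D}{2\sqrt n}\,d\big(x,\xi(T)\big). \]
Thus $\sum_id^2(z_i,\Xi(t))$ increases by at least $D\,d(\xi(\tau),\xi(T))/(2\sqrt n)$ between $\tau$ and $T$.
Summing over a partition proves (i).

(ii) For $x\in\Xi\cap X^k$, map a covering of $\bar B(x,2D)$ by $f_x$ and compare volumes.
This shows $2^k\le N$, so we can take $n\le\log_2N$ in (i).

For $0<s\le1$, the geodesic contraction by the factor $s$ toward $z$ is $s$-Lipschitz and maps $\bar B(z,2D)$ onto $\bar B(z,2sD)$.
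The covering hypothesis therefore holds at all smaller scales.
We iterate it, discarding at each step the balls that miss $\bar B(\xi(0),2D)$.
After $j$ steps, this ball is covered by $N^j$ balls of radius $2^{1-j}D$.
Now apply (i) with $j=\lceil2+(\log_2n)/2\rceil$, and use $\sqrt n\le N$.
\end{proof}

\begin{remark}[The conditions of \cite{Oh}]\label{rm:Ohta}
Using distance functions also removes the area ratio condition from \cite[Theorem~5.4]{Oh}, where geodesic completeness is not assumed.
Let $\Omega,\mathbf V,\ve,b$ be as in the other two conditions there.
It is shown in \cite[\S5.2]{Oh} that, for each $\tau$, the points $z$ of a subset of $\Omega$ of measure at least $b\mathbf V(\Omega)$ satisfy $\cos\angle[z\,\xi(\tau)\,\xi(t)]\le-2\ve$ for all $t>\tau$ with $\xi(t)\ne\xi(\tau)$.
For such $z$ and $t\ge T>\tau$, the comparison of angles gives
\[ d\big(z,\xi(t)\big)\ge d\big(z,\xi(\tau)\big)+2\ve\,d\big(\xi(\tau),\xi(t)\big)\ge d\big(z,\xi(\tau)\big)+\ve\,d\big(\xi(\tau),\xi(T)\big). \]
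Following the increase of $\int_\Omega d(z,\Xi(t))\,\mathbf V(dz)$, we obtain $\sL(\xi)\le D/(b\ve)$.
\end{remark}

\begin{remark}[Geodesic completeness]
Some assumption of this kind is needed in Theorems~\ref{th:main} and \ref{th:cover}.
Glue segments of lengths $1,1/2,1/3,\dots$ at a common endpoint.
The result is a compact tree, and its tips, visited in order, form a self-contracted curve of infinite length.
\end{remark}

\section{Examples}\label{sc:ex}

We show that each additional dimension allows the length to be almost doubled.
By a \emph{polygon} we mean a continuous curve consisting of finitely many geodesic edges.
In a $\CAT(0)$-space, a polygon is self-contracted if and only if, at the end of each edge, the angle between that edge and every later point is at least $\pi/2$.
This follows from the convexity of the distance and the first variation formula.

\subsection{Doubling the length}

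Fix $m\ge2$.
For $1\le j\le m-1$, put $\alpha_j:=j\pi/(2m)$ and
\[ a_j^\pm:=\sin\alpha_j\,(\cos\alpha_j,\pm\sin\alpha_j)\in\R^2. \]
Let $\eta$ be the infinite polygonal line starting at $0$ whose edge vectors are
\[ a^+_{m-1},\dots,a^+_1,\ a^-_{m-1},\dots,a^-_1, \]
repeated periodically.
It is a discrete version of a chain of cycloidal arcs.
One period translates $\eta$ horizontally, and the ratio of the length to the horizontal progress is
\begin{equation}\label{eq:ratio}
\frac{\sum_j\sin\alpha_j}{\sum_j\sin\alpha_j\cos\alpha_j}\longrightarrow2\qquad(m\to\infty).
\end{equation}

\begin{lemma}[Planar model]\label{lm:eta}
The curve $\eta$ is self-contracted.
\end{lemma}

\begin{proof}
By the glide symmetry of $\eta$, it suffices to consider an edge $a_j^+$ with endpoint $p$.
We must show that $g(y):=\la(\cos\alpha_j,\sin\alpha_j),y-p\ra$ is nonnegative on the later part of $\eta$.
During the period following $p$, the function $g$ increases along $a^+_{j-1},\dots,a^+_1$, decreases along $a^-_{m-1},\dots,a^-_{m-j+1}$, and does not decrease afterwards.
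At the end of the decreasing stretch, its value is
\[ \sum_{i=1}^{j-1}\big(\sin\alpha_i\cos\alpha_{j-i}-\cos\alpha_i\sin\alpha_{j-i}\big)=0. \]
Each further period adds a positive constant to $g$.
\end{proof}

\begin{lemma}[Doubling]\label{lm:double}
Let $\xi$ be a self-contracted polygon in a $\CAT(0)$-space $X$, and $\ve\in(0,1)$.
Then there is a self-contracted polygon in $\Xi\times[-\ve,\ve]\subset X\times\R$ of length at least $(2-\ve)\sL(\xi)$.
\end{lemma}

\begin{proof}
Let $b>0$ be smaller than the lengths of all edges of $\xi$.
For an edge $\gamma:[0,l]\to X$ of unit speed, identify $\gamma\times\R$ with the flat strip $[0,l]\times\R$.
Replace $\gamma$ by $N$ periods of $\eta$, rescaled to run from $(0,0)$ to $(l-b,0)$, followed by the segment from $(l-b,0)$ to $(l,0)$.
By \eqref{eq:ratio}, the new polygon is long enough if $m$ is large and $b$ is small.
We fix such $m$ and $b$.
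The heights of all points are then bounded in absolute value by some $H=O(1/N)$.

We check that the distance to any later point $(y,s)$ is non-increasing along each new edge.
Within one strip, this follows from Lemma~\ref{lm:eta}, since every $a_j^\pm$ has a positive horizontal component.
Suppose that $y$ lies on a later edge of $\xi$.
Then $\varphi(t):=d^2(\gamma(t),y)$ is non-increasing, which settles the final horizontal segment.
Moreover, $\varphi(t)-t^2$ is convex, so $\varphi'(t)\le-2(l-t)\le-2b$ for almost every $t\le l-b$.
Along the edges of the rescaled $\eta$, the derivative of the squared distance to $(y,s)$ is therefore at most $-2b\cos\alpha_{m-1}+4H$.
For large $N$ this is negative, and $H\le\ve$.
\end{proof}

\subsection{Lower bounds}

For $k\ge1$, let $Z_k$ be the flat cone of total angle $2\pi k$, with apex $o$.
The product $Z_k\times\R^{n-2}$ satisfies the hypotheses of Theorem~\ref{th:main}.
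Its ball of radius $r$ around $(o,0)$ has volume $k\omega_nr^n$.

\begin{theorem}[Long self-contracted curves]\label{th:ex}
Let $\ve>0$.
\begin{enumerate}[{\rm (i)}]
\item For $n\ge1$, the $\ve$-neighborhood of a unit segment in $\R^n$ contains a self-contracted polygon of length at least $2^{n-1}-\ve$.
\item For $n\ge2$ and $k\ge1$, the ball of radius $1+\ve$ around $(o,0)$ in $Z_k\times\R^{n-2}$ contains a self-contracted polygon of length at least $2^{n-2}(2k-1)\pi-\ve$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Apply Lemma~\ref{lm:double} $n-1$ times to the segment $[0,1]\subset\R$.

(ii) Let $\alpha:=(2k-1)\pi/N$ with $N$ large.
Consider the polygon in $Z_k$ whose vertices $x_0,\dots,x_N$ have polar coordinates $(\cos^j\alpha,j\alpha)$.
Its length tends to $(2k-1)\pi$ as $N\to\infty$.
The edge ending at $x_j$ is perpendicular to the segment $x_jo$.

Let $y$ be a later point.
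If its angular coordinate exceeds $j\alpha$ by less than $\pi$, then the geodesic $x_jy$ lies in the flat half-plane beyond the ray $ox_j$.
Otherwise the angular distance between $x_j$ and $y$ is at least $\pi$ in both directions, and this geodesic passes through $o$.
In either case it makes an angle of at least $\pi/2$ with the edge ending at $x_j$.
Thus the polygon is self-contracted, and we apply Lemma~\ref{lm:double} $n-2$ times.
\end{proof}

For the curves in (i), we have $\limsup_{\ve\to0}V_\sigma\le\omega_{n-1}\sigma^{n-1}$.
Hence, for every $\sigma>0$, the constant in Theorem~\ref{th:main}(ii) must be at least $2^{n-1}$.
In particular, that estimate is optimal for $n\le3$.
The constant $8$ in Corollary~\ref{cr:Eucl} is optimal as well, since a unit segment in $\R^3$ has mean width $1/2$.

The curves in (ii) have length of order $k2^n$, while Theorem~\ref{th:main}(i) with $\sigma=n$ bounds it by $O(kn\,2.18^n)$.
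Linear dependence on the volume and exponential dependence on the dimension are thus necessary at the same time.

\section{Further problems}

\begin{enumerate}[(A)]
\item
We expect that $\theta_n=2^{-n}$ for all $n$, but we have not proved it.
This would make Theorem~\ref{th:main}(ii) optimal in every dimension, with the constant $2^{n-1}$.
Products of self-dual cones are self-dual, so $\theta_{n+m}\le\theta_n\theta_m$.
The equality for all $n$ is therefore equivalent to $\lim\theta_n^{1/n}=1/2$.

\item
Can the bound in Theorem~\ref{th:cover}(ii) be improved to $N^{c}D$ with an absolute constant $c$?
The factor $\log\log N$ in the exponent comes from the loss of $\sqrt n$ in Lemma~\ref{lm:acute}(ii).
In pure dimension, we avoided this loss by measuring the whole cone.
\end{enumerate}

{\small
\begin{thebibliography}{ABCGL}
\bibitem[Ar]{Ar} H.~Araki, On an inequality of Lieb and Thirring. Lett.\ Math.\ Phys.\ {\bf 19} (1990), 167--170.
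\bibitem[ABCGL]{ABCGL} C.~J.~Argue, S.~Bubeck, M.~B.~Cohen, A.~Gupta and Y.~T.~Lee, A nearly-linear bound for chasing nested convex bodies. arXiv:1806.08865.
\bibitem[BDR]{BDR} S.~Beigi, N.~Datta and C.~Rouz\'e, Quantum reverse hypercontractivity: its tensorization and application to strong converses. Comm.\ Math.\ Phys.\ {\bf 376} (2020), 753--794.
\bibitem[Be]{Be} K.~Bezdek, On a strengthening of the Blaschke--Leichtweiss theorem. arXiv:2101.00538.
\bibitem[Bo]{Bo} C.~Borell, Positivity improving operators and hypercontractivity. Math.\ Z.\ {\bf 180} (1982), 225--234.
\bibitem[BH]{BH} M.~R.~Bridson and A.~Haefliger, Metric spaces of non-positive curvature. Springer, 1999.
\bibitem[BBI]{BBI} D.~Burago, Yu.~Burago and S.~Ivanov, A course in metric geometry. Amer.\ Math.\ Soc., 2001.
\bibitem[DDDL]{D3L} A.~Daniilidis, G.~David, E.~Durand-Cartagena and A.~Lemenant, Rectifiability of self-contracted curves in the Euclidean space and applications. J.\ Geom.\ Anal.\ {\bf 25} (2015), 1211--1239.
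\bibitem[DDDR]{D3R} A.~Daniilidis, R.~Deville, E.~Durand-Cartagena and L.~Rifford, Self-contracted curves in Riemannian manifolds. J.\ Math.\ Anal.\ Appl.\ {\bf 457} (2018), 1333--1352.
\bibitem[DLS]{DLS} A.~Daniilidis, O.~Ley and S.~Sabourau, Asymptotic behaviour of self-contracted planar curves and gradient orbits of convex functions. J.\ Math.\ Pures Appl.\ {\bf 94} (2010), 183--199.
\bibitem[HPS]{HPS} A.~Hall, A.~Prymak and C.~Sujsuntinukul, Exponential bounds for the spherical Blaschke--Lebesgue problem. arXiv:2606.30960.
\bibitem[LOZ]{LOZ} N.~Lebedeva, S.~Ohta and V.~Zolotov, Self-contracted curves in spaces with weak lower curvature bound. arXiv:1902.01594.
\bibitem[Le]{Le} K.~Leichtweiss, Curves of constant width in the non-Euclidean geometry. Abh.\ Math.\ Sem.\ Univ.\ Hamburg {\bf 75} (2005), 257--284.
\bibitem[Li]{Li} E.~H.~Lieb, Convex trace functions and the Wigner--Yanase--Dyson conjecture. Adv.\ Math.\ {\bf 11} (1973), 267--288.
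\bibitem[LMV1]{LMV1} M.~Longinetti, P.~Manselli and A.~Venturi, On steepest descent curves for quasi convex families in $\R^n$. arXiv:1303.3721.
\bibitem[LMV2]{LMV2} M.~Longinetti, P.~Manselli and A.~Venturi, On variational problems related to steepest descent curves and self dual convex sets on the sphere. Appl.\ Anal.\ {\bf 94} (2015), 294--307.
\bibitem[LN]{LN} A.~Lytchak and K.~Nagano, Geodesically complete spaces with an upper curvature bound. Geom.\ Funct.\ Anal.\ {\bf 29} (2019), 295--342.
\bibitem[MP]{MP} P.~Manselli and C.~Pucci, Maximum length of steepest descent curves for quasi-convex functions. Geom.\ Dedicata {\bf 38} (1991), 211--227.
\bibitem[MOS]{MOS} E.~Mossel, K.~Oleszkiewicz and A.~Sen, On reverse hypercontractivity. Geom.\ Funct.\ Anal.\ {\bf 23} (2013), 1062--1097.
\bibitem[Oh]{Oh} S.~Ohta, Self-contracted curves in $\CAT(0)$-spaces and their rectifiability. arXiv:1711.09284.
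\bibitem[OA]{OA} OpenAI, The Mahler conjecture for general convex bodies. Preprint (2026), github.com/openai/math.
\bibitem[Zo]{Zo} V.~Zolotov, Sets with small angles in self-contracted curves. arXiv:1804.00234.
\end{thebibliography}
}

\end{document}
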